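# Creating and braiding fractionally charged excitations of fractional Chern insulators in constant time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Threading opposite flux quanta through two plaquettes of a fractional Chern insulator creates a quasiparticle and a quasihole. We prove that this can be done in a time that does not depend on their distance $L$, with any prescribed error in the full many-body state. The scheme uses the Bose–Hubbard Hamiltonian at fixed tunneling strength, together with modulated Peierls phases, switchable bonds and an echo. It also performs a braid and yields the fractional statistical phase. The only assumption on the periodic ground state is a bulk gap $\Delta$, so Laughlin and hierarchy states are covered alike. For a simpler scheme, a single monotone flux ramp, we determine the leading infidelity outside the excitation cores for every ramp shape. A ramp time of order $\Delta^{-1}\ln\ln L$ suffices, and this order is optimal when the absorption spectrum contains a continuum.

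## I. Introduction

Fractional Chern insulators (FCIs) support excitations with fractional charge and anyonic statistics. Optical lattices offer a way to control these excitations individually. Račiūnas, Ünal, Anisimovas and Eckardt [1] proposed to create them with two thin artificial solenoids [2], and found a pumped charge close to $1/2$ in simulations of four bosons. They noted that the ramp time is restricted from both sides: a fast ramp heats the system, while a slow one lets the charge disperse. Later work simulated larger systems [3,4], realized a two-atom Laughlin state [5], and optimized the preparation of a three-particle quasihole state [6].

For large systems, quasi-adiabatic continuation [7] is known to produce anyons whose charge is the Hall conductance [8,9]. Its generator, however, contains many-body terms of unbounded range. For physical ramps, the pumped charge is known to converge rapidly with the ramp time [10], but this does not control the many-body fidelity, which matters for interference. General preparation and simulation methods that do control it take a time polylogarithmic in the system size [11,12]. Exact constant-time string operators exist in commuting models such as the toric code [13], but such models have no Hall conductance [14].

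Two questions follow. First, can the native Hamiltonian of an FCI create and braid distant excitations, at fixed global error, in a time independent of their distance? Second, how well can a single flux ramp do?

Theorem 1 answers the first question affirmatively, and Theorem 2 answers the second. To our knowledge both are new. The key step is to spread the induced electric field over the plane, so that it decays as $1/\rho$ at distance $\rho$ from the solenoids. Local errors then add in quadrature, and the weakness of the far field leaves room for increasingly accurate pulses of fixed duration. The idea of generating a counterdiabatic term by an oscillating drive, through a polynomial approximation to $1/E$, is due to Claeys et al. [15]. Our task is to control the error uniformly in $L$. All results are analytical.

## II. Model

We consider bosons on the square lattice,

$$H=-\sum_{\langle xy\rangle}\big(e^{i\varphi_{xy}}b_x^\dagger b_y+\text{h.c.}\big)+\frac U2\sum_x n_x(n_x-1)=\sum_x h_x, \tag{1}$$

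with periodic Peierls phases. The tunneling amplitude and $\hbar$ are set to one. Occupations are limited to a fixed $n_{\max}$, and $n_{\max}=1$ describes hard-core bosons. The term $h_x$ contains the interaction at $x$ and the bonds to $x+e_1$ and $x+e_2$. All operators below conserve particle number, and $N(f)=\sum_x f(x)n_x$.

We assume that the infinite system has a periodic ground state $\Omega$ with a bulk gap. This means that for local operators $X$,

$$\langle X^\dagger[H,X]\rangle\ge\Delta\big(\langle X^\dagger X\rangle-|\langle X\rangle|^2\big). \tag{2}$$

We normalize $H\Omega=0$, so that $H\ge\Delta$ on the orthogonal complement of $\Omega$. No gap is assumed while flux is being inserted.

Let $A$ and $B$ be plaquette centers, and let $\rho_x$ be one plus the distance from $x$ to the nearer of them. A *pattern* is a smooth phase factor $e^{i\theta(x)}$ on the plane without $A$ and $B$. It equals one outside a bounded set, and at distances of at least $1/2$ from $A$ and $B$ it obeys

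$$|\nabla\theta|\le C_0/\rho,\qquad |\nabla\nabla\theta|\le C_0/\rho^2 .$$

The main example is the *pair pattern*, with $L=|A-B|$. Up to constants, $\theta$ is the polar angle within distance $L/4$ of $A$ and minus the polar angle within distance $L/4$ of $B$. Beyond distance $3L$ we have $e^{i\theta}=1$. We obtain it by rescaling one fixed shape, so $C_0$ is independent of $L$.

On each bond let $a_{xy}=-a_{yx}$ be $\theta(x)-\theta(y)$ reduced to $[-\pi,\pi]$. Define $H(s)=\sum_xh_x(s)$ by replacing $\varphi_{xy}$ with $\varphi_{xy}+s\,a_{xy}$. Then $H(1)=e^{iN(\theta)}He^{-iN(\theta)}$. For the pair pattern, $H(s)$ has extra flux $\pm2\pi s$ through $A$ and $B$ and nowhere else. These are the solenoids of Ref. [1], where the added phases were instead concentrated on a line of bonds.

## III. Well-separated excitations

### A. Locality

Let $\mathbb E_{x,R}$ be the normalized partial trace over sites farther than $R$ from $x$, and set

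$$\|X\|_{x,k}=\|X\|+\sup_R\,(1+R)^k\|X-\mathbb E_{x,R}X\| .$$

We write $X=O_x(\eta)$ if $\|X\|_{x,k}\le C_k\eta$ for every $k$. The symbol $R^{-\infty}$ means that a bound holds with every inverse power of $R$. Constants never depend on $L$ or $x$.

A *flow* with Hermitian terms $g_x(s)$ is the solution of $\partial_sV=i\sum_xg_x(s)V$ with $V(0)=1$. We use two standard facts, in the form proved in Sec. 2 of Ref. [16].

**(L1)** If $X=O_x(1)$ and $Y=O_y(1)$, then $[X,Y]=O_x\big((1+|x-y|)^{-\infty}\big)$.

**(L2)** Conjugation by a flow with terms $O_y(1)$ maps $O_x(1)$ to $O_x(1)$. The constants grow at most polynomially with the duration.

Inserting these into Duhamel's formula gives a third.

**(L3)** Suppose the terms of two such flows differ by $O_y(\eta_y)$, where $\eta_y\le\eta\,(1+|y-x|)^c$ for some fixed $c$. Then their actions on $X=O_x(1)$ differ by $O_x(\eta)$, again with constants polynomial in the duration.

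In particular, a flow with terms $O_y(1/\rho_y)$ changes $X$ by $O_x(1/\rho_x)$. Changing a flow only beyond distance $R$ from $x$ has an effect $O_x(R^{-\infty})$. Each of these bounds is linear in $X$ and involves only finitely many of its norms.

Let $\mathcal L=[H,\cdot\,]$, and let $m(E)$ be smooth and bounded with bounded derivatives. Then $m(\mathcal L)$ preserves $O_x(1)$. Indeed, $m(\mathcal L)X=\int c(t)\,e^{it\mathcal L}(1+\mathcal L^2)X\,dt$, where $c$ is the rapidly decaying Fourier transform of $m/(1+E^2)$.

Choose $m=1$ for $E\le-\Delta$ and $m=0$ for $E\ge0$. The gap and (L1) then give clustering: for $X=O_x(1)$ and $Y=O_y(1)$,

$$\langle XY\rangle-\langle X\rangle\langle Y\rangle=\langle[m(\mathcal L)X,Y]\rangle=O\big((1+|x-y|)^{-\infty}\big). \tag{3}$$

Hence, for Hermitian $X_x$ and a sufficiently large fixed $k$,

$$\operatorname{Var}\Big(\sum_xX_x\Big)\le C\sum_x\|X_x\|_{x,k}^2 . \tag{4}$$

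### B. Charge fractionalization and statistics

We first define the ideal operation. Fix a smooth, odd, imaginary function $\hat W(E)=\int W(t)e^{iEt}dt$ that equals $-i/E$ for $|E|\ge\Delta$. The kernel $W$ is real, bounded and rapidly decaying. With $\mathcal L_s=[H(s),\cdot\,]$, let $V(s)$ be the quasi-adiabatic flow [7] with terms

$$g_x(s)=-\hat W(\mathcal L_s)\,\partial_sh_x(s)=O_x(1/\rho_x). \tag{5}$$

The *string operator* of the pattern is $S=e^{-iN(\theta)}V(1)$. Its first factor is a gauge transformation, which can be absorbed into all later Peierls phases or applied as a light-shift pulse.

Suppose that $a_{xy}=f(x)-f(y)$ for a real function $f$ of finite support. At $s=0$ the generator is

$$P(f)=i\hat W(\mathcal L)\mathcal LN(f)=\sum_{x,j}\big[f(x+e_j)-f(x)\big]\,p_x^j ,$$

where $p_x^j=i\hat W(\mathcal L)[h_x,n_{x+e_j}]$. At general $s$ it is $e^{isN(f)}P(f)e^{-isN(f)}$. With $\bar N(f)=N(f)-P(f)$, it follows that

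$$S=e^{-i\bar N(f)},\qquad \bar N(f)\,\Omega=\langle N(f)\rangle\,\Omega . \tag{6}$$

Define a matrix measure $\mu$ by

$$\int e^{-iEt}\mu^{jk}(dE)=\sum_y\langle p_x^j\,e^{-iHt}p_y^k\rangle ,$$

with $x$ averaged over a unit cell. It is the limit of the spectral measures per site of the vectors $\sum_xp_x^j\Omega$, summed over large squares. It is therefore positive and supported in $[\Delta,\infty)$. Set

$$\sigma=4\pi\operatorname{Im}\mu^{12}(\mathbb R),\qquad \kappa(dE)=2\pi\operatorname{tr}\mu(dE).$$

The first expression is the Kubo formula for the Hall conductance in units of $1/h$, so $|\sigma|=1/2$ in the phase studied in Ref. [1]. The total mass $K=\kappa(\mathbb R)$ is the quantum weight [17].

Let $u$ and $w$ be vector fields of size $O(1/\rho)$ with gradients $O(1/\rho^2)$. By (3) and (L2), with repeated indices summed,

$$\sum_{\rho_x,\rho_y>r}u_j(x)w_k(y)\langle p_x^je^{-iHt}p_y^k\rangle=\int_{\rho>r}u_jw_k\,d^2x\int e^{-iEt}\mu^{jk}(dE)+O\Big(\frac{(1+|t|)^c}{r}\Big). \tag{7}$$

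Here replacing $w(y)$ by $w(x)$, and the sum by an integral, costs $\sum_{\rho>r}\rho^{-3}=O(1/r)$. The boundary contributes $O(r\cdot r^{-2})$.

The next statement is known in substance [8,9]. We derive the form needed here.

**Proposition.** (i) Let $\Xi=S_n\cdots S_1\Omega$ with $n$ fixed. Then $\Xi$ obeys (4). For $X=O_z(1)$ we have $\langle X\rangle_\Xi=\langle X\rangle+O(d_z^{-\infty})$, where $d_z$ is one plus the distance from $z$ to the nearest solenoid.

(ii) Let $\Psi=S\Omega$ for the pair pattern. Let $f$ be a fixed smooth function of $|x-A|/L$, equal to one below $1/8$ and zero above $1/4$. Then

$$\big\|\big(\bar N(f)-\langle N(f)\rangle-\sigma\big)\Psi\big\|=O(1/L). \tag{8}$$

*Proof.* (i) Clustering is preserved by (L2). For one string and large $\rho_z$, let $f$ be a bounded branch of $\theta$ on the disc of radius $\rho_z/2$ about $z$, and zero elsewhere. Apply (L3) first to the time evolution inside (5) and then to the flow $V$. This gives

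$$S^\dagger XS=e^{i\bar N(f)}Xe^{-i\bar N(f)}+O(\rho_z^{-\infty}).$$

By (6), the first term has expectation $\langle X\rangle$. Since $S^\dagger XS=O_z(1)$, induction gives the claim for $n$ strings.

(ii) We have

$$S^\dagger N(f)S-N(f)=i\int_0^1ds\sum_xV^\dagger[N(f),g_x(s)]V .$$

Up to $O(L^{-\infty})$, only the $O(L^2)$ sites with $L/16\le|x-A|\le L/2$ contribute, each with a term $O_x(L^{-2})$. Dropping $V$ and setting $s=0$ changes each term by $O_x(L^{-3})$. The mean is thus $i\langle[P(f),\sum_xg_x(0)]\rangle+O(1/L)$. Since $\int\partial_jf\,\partial_k\theta\,d^2x=-\pi\epsilon_{jk}$, Eq. (7) evaluates it as $\sigma+O(1/L)$.

By (i), $\langle P(f)\rangle_\Psi=O(L^{-\infty})$, so $\bar N(f)$ has the claimed mean. By (L3), $S^\dagger P(f)S-P(f)$ is also a sum of $O(L^2)$ terms $O_x(L^{-2})$. Equations (4) and (6) now show that $\bar N(f)$ has variance $O(L^{-2})$ in $\Psi$. ∎

Thus $\Psi$ is a localized pair with sharp charges $\pm\sigma$. Replacing $\theta$ by an integer multiple multiplies the charges by that integer.

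The pattern $\theta=2\pi f$ is the closed string obtained by taking a solenoid once around $A$. By (6) and (8), it multiplies $\Omega$ by a phase. It multiplies $\Psi$ by the same phase times $e^{-2\pi i\sigma}$, up to $O(1/L)$. This is the braiding phase.

### C. Creating and braiding excitations in constant time

We allow three controls: changing Peierls phases, switching bonds off, and reversing the sign of $H$. For hard-core bosons, phase control provides all three. A shift by $\pi$ reverses a bond, and rapid alternation of this shift switches it off to any accuracy. For soft-core bosons the sign of $U$ must be reversed as well.

**Theorem 1.** Fix $n$, $C_0$ and $\delta>0$. For every pattern and every $0<\varepsilon<1$, there is a control sequence of duration at most $C\varepsilon^{-1-\delta}$ whose evolution operator $\mathcal U$ satisfies

$$\big\|e^{-iN(\theta)}\mathcal U\,\Xi-e^{i\alpha}S\,\Xi\big\|\le\varepsilon \tag{9}$$

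for every state $\Xi$ obtained from $\Omega$ by at most $n$ strings. The constant $C$ is independent of the pattern, and hence of $L$. The phase $\alpha$ is independent of $\Xi$.

Taking $\Xi=\Omega$ creates the pair $\Psi$, including its cores. Because $\alpha$ is common to all $\Xi$, the closed string reproduces the braiding phase up to $O(\varepsilon+1/L)$.

The proof rests on two lemmas. The first says that local errors add in quadrature.

**Lemma 1.** Let $V$ and $\tilde V$ be flows of bounded duration with terms $g_x$ and $\tilde g_x$, where $g_x=O_x(1)$. Put $\eta_x=\sup_s\|\tilde g_x-g_x\|_{x,k}$ for a sufficiently large fixed $k$. Then there is a phase $\alpha$ such that all states $\Xi$ as above obey

$$\|\tilde V\Xi-e^{i\alpha}V\Xi\|\le C\Big(\sum_x\eta_x^2\Big)^{1/2}.$$

*Proof.* Let $D=\sum_x(\tilde g_x-g_x)$ and $\alpha_\Xi(s)=\int_0^s\langle V^\dagger DV\rangle_\Xi\,ds'$. The derivative of $e^{i\alpha_\Xi}\tilde V^\dagger V\Xi$ has norm equal to the standard deviation of $D$ in $V(s)\Xi$. That state obeys (4) by (L2), which gives the bound with the phase $\alpha_\Xi$. Part (i) of the Proposition gives

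$$|\alpha_\Xi-\alpha_\Omega|\le C\sum_x\eta_xd_x^{-3}\le C\max_x\eta_x ,$$

so we may take $\alpha=\alpha_\Omega$. ∎

The second lemma trades pulse duration for pulse amplitude.

**Lemma 2.** Let $\ell$ be a large integer and $E_*=C\ell^2$. There are real pulses $u(t)$ such that $\hat u-\hat W$ and its first derivative are $O(\ell^{-\infty})$ on $|E|\le E_*$. They can be chosen in either of two forms:

- a *long pulse*, supported in $|t|\le\ell$, with $|u|\le C$;
- a *short pulse*, supported in $|t|\le2$, with $|u|\le\exp(C\ell^3\ln\ell)$.

*Proof.* For the long pulse, truncate $W$. For the short pulse, put $m=\ell^3$. Let $u$ equal $u_j$ on the interval of length $1/m$ centered at $j/m$, for $|j|\le m$. Then

$$\hat u(E)=\frac{\sin(E/2m)}{E/2m}\cdot\frac1m\sum_ju_je^{ijE/m}.$$

Divide $\hat W$ by the first factor, and regard the result as a function $\chi$ of $y=m\sin(E/m)$ on $|y|\le E_*\ll m$. It is odd and imaginary, and its derivatives are bounded uniformly in $\ell$.

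By Jackson's theorem [18], a function with bounded $k$th derivative on $[-E_*,E_*]$ lies within $C_k(E_*/m)^k$ of a polynomial of degree less than $m$. Apply this to $\chi'$, symmetrize, and integrate. We obtain an odd imaginary polynomial $q$ of degree at most $m$, with $q-\chi$ and $q'-\chi'$ both $O(\ell^{-\infty})$.

Define the $u_j$ by $q(m\sin(E/m))=m^{-1}\sum_ju_je^{ijE/m}$. They are real because $q$ is odd and imaginary. Chebyshev's growth bound [18] gives $|q(y)|\le C(2m/E_*)^m$ for $|y|\le m$. Hence $|u_j|\le Cm(2m/E_*)^m$, as required. ∎

*Proof of Theorem 1.* We choose large integers $\ell_0$ and $M$ at the end.

*Step 1: cells.* Put

$$\ell_x=\max\{\ell_0,\lfloor(\ln\rho_x)^{1/4}\rfloor\}.$$

Zone $\ell$ consists of the sites with $\ell_x=\ell$. Divide it into *cells* by intersecting it with a grid of $\ell\times\ell$ squares. The *box* of a cell is the concentric $3\ell\times3\ell$ square.

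Color each cell by its two grid coordinates modulo 3 and by the parity of $\ell$. There are 18 colors. Boxes of equal color are disjoint, since zones whose indices differ by two or more are much farther apart than their box sizes. We keep only the finitely many cells in which $h_x(s)$ depends on $s$.

*Step 2: splitting the ideal flow.* Divide $[0,1]$ into $M$ equal intervals. On the interval beginning at $s$, replace the ideal flow by

$$e^{i\lambda G_{18}}\cdots e^{i\lambda G_1},\qquad 0\le\lambda\le1/M,$$

where $G_\gamma$ is the sum of $g_x(s)$ over sites of color $\gamma$. As a function of $\lambda$, this is a flow whose terms are the $g_x(s)$ conjugated by the later factors. By (L3), that conjugation changes a term by $O_x(1/(M\rho_x^2))$. By (L3) applied inside (5), the variation of $g_x(s)$ over the interval obeys the same bound. Lemma 1 bounds the total splitting error by $C/M$.

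*Step 3: one echo for each factor.* To implement $e^{iG_\gamma/M}$, switch off all bonds leaving the boxes of color $\gamma$. Call the resulting version of $H(s)$ the cut Hamiltonian $H_c$. Then perform three operations:

1. Evolve with $-H_c$ for time $\ell_0$.
2. Evolve with $H_c$ over $-\ell_0\le t\le\ell_0$, replacing $h_x(s)$ by $h_x(s+u(t)/M)$ in each cell of color $\gamma$.
3. Evolve with $-H_c$ for time $\ell_0$.

We use the long pulse in zone $\ell_0$ and the short pulse with parameter $\ell$ in each zone $\ell>\ell_0$.

Outside the boxes the evolution cancels exactly. Let $\mathcal L_\square$ be the commutator with the Hamiltonian of one box. In that box the echo produces

$$\mathcal U_\square=\mathcal T\exp\Big(-i\int dt\;e^{it\mathcal L_\square}\sum_{x\in\text{cell}}\big[h_x(s+u(t)/M)-h_x(s)\big]\Big). \tag{10}$$

The whole sequence lasts $18\cdot M\cdot4\ell_0=72M\ell_0$.

*Step 4: the error in one box.* Let $u_*=\max(1,\sup|u|)$ and $\beta=\ell^4u_*/(M\rho_x)$, for any $x$ in the cell. The cell has at most $\ell^2$ sites, and $\rho$ varies across it by at most a factor $3\ell$. The integrated norm of the generator in (10) is therefore $O(\beta)$. For small $\beta$, expanding the Peierls factors and the exponential gives $\mathcal U_\square=e^{iG_\square/M}$, where $G_\square$ is Hermitian, is supported in the box, and satisfies

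$$G_\square=-\hat u(\mathcal L_\square)\sum_{x\in\text{cell}}\partial_sh_x+O(M\beta^2).$$

Choose $E_*=C\ell^2$ so that the spectrum of $\mathcal L_\square$ lies in $[-E_*/2,E_*/2]$. Multiply $\hat u-\hat W$ by a smooth cutoff that equals one on this interval and vanishes for $|E|\ge E_*$. Call the product $e$. By Cauchy–Schwarz, its Fourier transform has $L^1$ norm at most

$$C(\|e\|_2+\|e'\|_2)=O(\ell^{-\infty}).$$

Since $e^{it\mathcal L_\square}$ preserves operator norms, replacing $\hat u$ by $\hat W$ costs $O(\ell^{-\infty}/\rho_x)$ per site. By (L3), replacing $\mathcal L_\square$ by $\mathcal L_s$ then costs $O_x(\ell^{-\infty}/\rho_x)$, because $x$ is at least $\ell$ sites from the boundary of its box.

An operator supported in the box obeys $\|X\|_{x,k}\le C\ell^k\|X\|$. Sharing the remainder among the sites of the cell, we get $G_\square=\sum_{x\in\text{cell}}\tilde g_x$ with

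$$\|\tilde g_x-g_x(s)\|_{x,k}\le\frac{C_J\,\ell_x^{-J}}{\rho_x}+\frac{C\,\ell_x^{k+8}u_*^2}{M\rho_x^2} \tag{11}$$

for every $J$.

*Step 5: summing the errors.* Apply Lemma 1 to the split flow of Step 2, now run one color at a time, and to the sequence of echoes.

The sum of $\rho_x^{-2}$ over zone $\ell$ is $O(\ell^4)$. The squares of the first term in (11) therefore sum to at most $C_J\sum_{\ell\ge\ell_0}\ell^{4-2J}$, which is $O(\ell_0^{-\infty})$.

For the second term, $u_*\le C$ in zone $\ell_0$. In every other zone $\rho_x\ge e^{\ell^4}$, so for large $\ell_0$ Lemma 2 gives

$$\ell^{k+8}u_*^2\le\rho_x^{1/2}.$$

The large pulse amplitude is thus outweighed by the weakness of the field. Since $\sum_x\rho_x^{-3}$ is bounded independently of $L$, the total error, including Step 2, is at most

$$C_J\ell_0^{-J}+C\ell_0^{k+8}/M$$

for every $J$.

Take $\ell_0$ of order $\varepsilon^{-1/J}$ and $M$ of order $\ell_0^{k+8}/\varepsilon$, with sufficiently large prefactors. Then $\beta$ is small in every box and (9) holds. The duration is $O(\varepsilon^{-1-(k+9)/J})$, and choosing $J$ large completes the proof. ∎

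The pulses depend on the model only through $\Delta$ and a bound on $\|h_x\|$. No knowledge of the wave function is needed. For the pair pattern, a short pulse has $O((\ln L)^{3/4})$ steps, so the modulation rate grows slowly with $L$ while the couplings and the duration stay fixed.

### D. Fractional charge pumping with a single ramp

We now drop the echo and the switching of bonds. For the pair pattern, evolve $\Omega$ with $H(s(t))$, where $s$ increases monotonically from 0 to 1 during $0\le t\le\tau$. Jumps are allowed. Let $\Phi$ be the final state after the gauge transformation $e^{-iN(\theta)}$.

A ramp need not reproduce the internal state of the cores. We therefore use the fidelity

$$F=\max_Z|\langle\Psi|Z|\Phi\rangle|^2,$$

where $Z$ is a product of two number-conserving unitaries on the discs of radius $r$ about $A$ and $B$. Such a $Z$ cannot change the charge of either excitation. Define

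$$R(E)=\int e^{-iE(\tau-t)}\,ds(t),\qquad v=\ln\frac Lr\int|R(E)|^2\,\kappa(dE).$$

**Theorem 2.** Let $L\to\infty$ with $\ln L\le r\le\sqrt L$ and $\tau\le C\ln r$. Uniformly over monotone ramps,

$$\frac v{1+v}-o(1)\le1-F\le v+o(1). \tag{12}$$

*Proof.* We write $\tilde O$ for bounds that may contain powers of $\ln r$. Put $V_0=V(1)$. In the interaction picture, $e^{iN(\theta)}\Phi=V_1\Omega$, where $V_1$ is the flow over $[0,\tau]$ with terms

$$-e^{i(t-\tau)\mathcal L}\big[h_x(s(t))-h_x\big]=\tilde O_x(1/\rho_x).$$

*Removing the cores.* For $b=0,1$, let $V_b'$ retain only the terms with $\rho_x>r/2$. The operator $V_b'^\dagger V_b$ is generated by the omitted terms, conjugated by the retained flow. By (L2), truncating them to the two discs costs $O(r^{-\infty})$, even after a further conjugation by $V_b'$. Hence $V_b=Z_bV_b'+O(r^{-\infty})$ with admissible core unitaries $Z_b$. We may therefore use $V_b'$ in place of $V_b$.

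*The residual excitation.* Let $\bar G$ be the time-integrated generator of $V_1'$ minus that of $V_0'$. By (5), the component of $\partial_sh_x(0)\Omega$ orthogonal to $\Omega$ is $-iHg_x(0)\Omega$. Integration by parts gives

$$iE\int_0^\tau s(t)e^{i(t-\tau)E}dt=1-R(E).$$

Thus, modulo a multiple of $\Omega$,

$$\bar G\,\Omega=\sum_{\rho_x>r/2}\big[-D_x+\tilde O_x(\rho_x^{-2})\big]\Omega,\qquad D_x=R(\mathcal L)g_x(0). \tag{13}$$

Apply (7) with both vector fields equal to $\nabla\theta$. Each solenoid contributes $\pi\delta_{jk}\ln(L/r)+O(1)$ to $\int\partial_j\theta\,\partial_k\theta\,d^2x$. Therefore

$$\Big\|\sum_{\rho_x>r/2}D_x\Omega\Big\|^2=v\,(1+o(1))+o(1). \tag{14}$$

The same holds with $2r$ in place of $r/2$, and for the scalar product of the two sums.

*Upper bound.* Regard $V_0'^\dagger V_1'$ as a single flow, and multiply its generator by $\lambda\in[0,1]$. Its endpoint is then a flow in $\lambda$. By Duhamel's formula and (L3), the generator of this new flow is $\bar G+\sum_{\rho_x>r/2}\tilde O_x(\rho_x^{-2})$.

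As in the proof of Lemma 1, the distance of $V_0'^\dagger V_1'\Omega$ from the ray of $\Omega$ is at most the largest standard deviation of this generator in $\Omega$. Equations (4), (13) and (14) give $1-F\le v(1+o(1))+o(1)$. This is the upper bound in (12) when $v\le1$. For $v>1$ that bound is trivial.

*Lower bound.* Let $\zeta$ be smooth, real and odd, with $\zeta=1$ for $E\ge\Delta$. Consider the Hermitian operator

$$Q=\sum_{\rho_x>2r}i\zeta(\mathcal L)D_x,\qquad Q\Omega=i\sum_{\rho_x>2r}D_x\Omega .$$

Tracing out the two discs changes $Q$ by $O(r^{-\infty})$ and makes it commute with every $Z$.

Conjugation by $V_b'$ changes each term of $Q$ by $\tilde O_x(\rho_x^{-2})$. By (4) and (14), the standard deviations $s_b$ of $Q$ in $V_b'\Omega$ are both $\sqrt v\,(1+o(1))+o(1)$. Expanding the conjugation to first order leaves remainders $\tilde O_x(\rho_x^{-3})$. The means $m_b$ therefore satisfy

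$$|m_1-m_0|=|\langle[Q,\bar G]\rangle|+o(1)=2v\,(1+o(1))+o(1).$$

For the unit vectors $\psi_0=V_0'\Omega$ and $\psi_1=ZV_1'\Omega$,

$$(m_0-m_1)\langle\psi_0|\psi_1\rangle=\langle\psi_0|(Q-m_1)\psi_1\rangle-\langle(Q-m_0)\psi_0|\psi_1\rangle .$$

Since $(Q-m_b)\psi_b$ is orthogonal to $\psi_b$, the right side has modulus at most $(s_0+s_1)\sqrt{1-|\langle\psi_0|\psi_1\rangle|^2}$. If $v$ stays bounded away from zero, this gives $F\le1/(1+v)+o(1)$. If $v\to0$, that bound is trivial. ∎

To make $v$ small, take for $ds(t)$ the continuous Dolph–Chebyshev window [19]. It is a probability measure on $[0,\tau]$ with

$$|R(E)|=\frac{\big|\cos\big(\tfrac\tau2\sqrt{E^2-\Delta^2}\big)\big|}{\cosh(\Delta\tau/2)} .$$

Since $\kappa$ is supported above $\Delta$, we get $v\le4Ke^{-\Delta\tau}\ln L$. The infidelity is therefore at most $\varepsilon+o(1)$ for

$$\tau=\frac1\Delta\ln\frac{4K\ln L}{\varepsilon}. \tag{15}$$

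This order of growth is optimal among monotone ramps of this pattern if $\kappa(dE)\ge c\,dE$ on some interval $[E_1,E_2]$. To see this, note that $R$ is entire, $R(0)=1$ and $|R(E)|\le e^{\tau|E|}$. Apply the maximum principle to $\ln|R|$ on the disc $|E|<2E_2$ slit along the interval. The slit has positive harmonic measure seen from the origin, so $\max_{[E_1,E_2]}|R|\ge e^{-C\tau}$.

Because $|R'|\le\tau$ on the real axis, it follows that $\int|R|^2d\kappa\ge e^{-C'(1+\tau)}$. By (12), keeping $F$ bounded away from zero requires $v=O(1)$, and hence $\tau\ge c'\ln\ln L$.

### E. Open boundaries

Consider a finite sample, and a bulk region in it that contains the pattern with a margin of order $L$. Suppose that the initial state restricted to this region differs from that of $\Omega$ by at most $\eta$ in trace norm.

The echo sequence acts as the identity outside its boxes, and $S$ is supported in the region up to $O(L^{-\infty})$. The square of the error in (9) is thus the expectation of an operator of norm at most 4 that is supported there, up to $O(L^{-\infty})$. In the finite sample it is at most $\varepsilon^2+4\eta+O(L^{-\infty})$. The edge may be gapless or excited.

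## IV. Conclusions and outlook

In every gapped phase of the model (1) with fractional Hall conductance, a pair of fractional charges can be created, and the braiding phase produced, in a time independent of their distance. The error is controlled for the full many-body state. A single ramp with a spread-out electric field comes close, with the explicit duration (15).

These results have limits. The bulk gap is a hypothesis, and we do not prove it for the parameters of Ref. [1]. We have not evaluated the constants, so we make no prediction for four particles. The short pulses of Theorem 1 matter only at very large distances, and the single ramp is the more practical scheme. Finally, flux insertion creates only Abelian anyons, with charges that are multiples of $\sigma$.

It remains open whether constant time is possible without time reversal, and whether the dependence on $\varepsilon$ in Theorem 1 can be made logarithmic.
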